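\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.00in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Sylow Normalizers from the Character Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Navarro asked whether the character table of $G$ determines $|N_G(P)|$. We prove that it does for every solvable group $G$ and every prime $p\ge5$. In particular, if $p\ge5$ and a $p$-group $A$ acts coprimely on a solvable group $H$, then $|C_H(A)|$ is determined by the character table of $H\rtimes A$.
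\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and write
\[
 \nu_p(G)=|G:N_G(P)|
\]
for the number of Sylow $p$-subgroups. Navarro asked whether
\[
 G\text{ and }\tilde G\text{ have the same character table}
 \quad\Longrightarrow\quad
 \nu_p(G)=\nu_p(\tilde G);
\]
see \cite{NavarroRizo}, and \cite{Moreto} for a recent account. The question has remained open for solvable groups, even when $G=H\rtimes A$ for a $p$-group $A$ acting coprimely on $H$. In that case it asks for the order of $C_H(A)$.

This is one of several problems about recognizing fixed-point subgroups and Carter subgroups from the characters of an ambient group; see \cite[Section~6]{Navarro2023} and \cite{Navarro2025}. The Glauberman--Isaacs correspondence \cite{Glauberman1968,Isaacs1973} counts the irreducible characters of $C_H(A)$, but it does not supply their degrees. Hou \cite{Hou} showed that, for general coprime $A$, the zeros of the invariant characters need not identify even the linear correspondents.

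Isaacs and Navarro \cite{IsaacsNavarro} proved that the table of a solvable group determines the primes dividing $|N_G(P)|$. Navarro \cite{Navarro1998} proved that the table of a $p$-solvable group determines $|x^G\cap P|$ for each $x\in P$. The closest earlier work is that of Navarro and Rizo \cite{NavarroRizo}. For a $p$-group $A$ acting coprimely on $H$, they obtained the formula
\[
 |C_H(A)|=\Bigl(\prod_{x\in A}\frac{|C_H(x)|}{|C_H(x^p)|^{1/p}}\Bigr)^{p/((p-1)|A|)};
\]
see also \cite{Sambale}. They used it to answer the question for $p$-solvable groups in which $P$ is abelian or has exponent $p$.

The obstacle in general is the term $x^p$, since a character table does not determine its power maps. For example, $D_8$ and $Q_8$ have the same table. Each has a $3$-dimensional representation in which every nonidentity element fixes exactly a line, and these can be chosen so that $Q_8$ fixes a line while $D_8$ fixes only zero.

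We prove that
\[
 G\text{ solvable and }p\ge5
 \quad\Longrightarrow\quad
 \text{the character table of }G\text{ determines }\nu_p(G).
\]
There is no hypothesis on $P$, on the $p$-length, or on the other primes dividing $|G|$. Our proof does not cover $p=2$ or $p=3$.

By induction, the problem is to find $|C_V(P)|$ for a minimal normal subgroup $V$. We recover only the part of the power map that this requires. An integrality argument extracts from the table the classes of $p$-elements in the stabilizer of each $\lambda\in\Irr(V)$, and their distribution over a Sylow subgroup of that stabilizer. The table also detects the systems of imprimitivity of $\Irr(V)$. On passing to the stabilizer of a $P$-fixed vector of largest support, we are left with $p$-elements $x$ that fix a nonzero vector of a primitive module. If such an $x$ is linear of order at least $p^2$, we show that it lies in a vector stabilizer with abelian Sylow $p$-subgroups, and there the table does determine $x^p$.

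Section~2 recovers the information on stabilizers. Section~3 concerns primitive linear groups and is the only place where $p=3$ must be excluded. Section~4 proves the theorem and derives consequences for coprime actions.

\section{Stabilizers in the character table}
In this section $p$ is an odd prime, and $G$ and $\tilde G$ are solvable groups with the same character table. We identify their classes and their irreducible characters, and hence their class functions. A tilde denotes the counterpart in $\tilde G$ of an object attached to $G$. A \emph{$p$-class} is a conjugacy class of $p$-elements.

The identification preserves class sizes, normal subgroups, and the tables of quotients. It preserves the $p$-classes of every quotient by \cite[Theorem~8.21]{Isaacs1976}. For $N\lhd G$ it also preserves the partition of $\Irr(G)$ into the sets $\Irr(G\mid\vartheta)$ with $\vartheta\in\Irr(N)$, since these are the classes of the relation $[\chi_N,\chi'_N]\ne0$.

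Fix a normal elementary abelian $q$-subgroup $V$ of $G$, where $q\ne p$, and write
\[
 X=\Irr(V)
\]
additively. The $G$-orbits on $X$ correspond to the $\tilde G$-orbits on $\tilde X$. Let $\OO$ be the ring of integers of the cyclotomic field $k$ of $|G|$th roots of unity.

We use the following facts about $p'$-special characters of solvable groups; see \cite{Gajendragadkar} or \cite[Chapter~2]{Isaacs2018}. They are $p$-rational and have $p'$-degree. Distinct ones restrict to distinct irreducible characters of a Hall $p'$-subgroup. Let $K\lhd H$, and let $\theta\in\Irr(K)$ be $p'$-special. If $H/K$ is a $p'$-group, then every member of $\Irr(H\mid\theta)$ is $p'$-special. If $H/K$ is a $p$-group and $\theta$ is $H$-invariant, then $\theta$ has a unique $p'$-special extension $\hat\theta$ to $H$, and these extensions are compatible with restriction to intermediate subgroups.

\subsection{Classes of stabilizers}
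The first lemma is a form of the uniqueness of orthogonal decompositions of lattices, which goes back to Eichler \cite{Eichler}.

\begin{lemma}\label{lem:projections}
Let $\mathcal L$ be a finitely generated $\OO$-module of $k$-valued functions on a finite set. Give these functions the inner product $\sum_c w(c)f(c)\overline{g(c)}$, with positive rational weights $w(c)$. Let $e$ and $e'$ be orthogonal projections of $k\mathcal L$ that map $\mathcal L$ into itself. If $e$ has rank one, then its image lies in the image or in the kernel of $e'$.
\end{lemma}

\begin{proof}
Let $f$ span the image of $e$. The number
\[
 \operatorname{tr}(ee')=\frac{\|e'f\|^2}{\|e'f\|^2+\|f-e'f\|^2}
\]
is an algebraic integer. Galois automorphisms of $k$ commute with complex conjugation, so all its conjugates lie in $[0,1]$. Hence it is $0$ or $1$.
\end{proof}

Let $\lambda\in X$ and $\tilde\lambda\in\tilde X$ lie in corresponding orbits, and let $T=G_\lambda$. Suppose that $V\le N\lhd G$, and put $K=N\cap T$. For $\theta\in\Irr(K\mid\lambda)$, set
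\[
 S=T_\theta,\qquad \NN(\theta)=\Irr(G\mid\theta^N).
\]
By the Clifford correspondence, induction is a bijection $\Irr(S\mid\theta)\to\NN(\theta)$, and $\NN(\theta)$ determines the $T$-orbit of $\theta$.

Suppose that $\theta$ is $p'$-special. For a $p$-class $c$ of $S/K$, define a class function on $S$ by
\[
 \delta_c(s)=
 \begin{cases}
 \hat\theta(s)&\text{if }sK\in c,\\
 0&\text{otherwise},
 \end{cases}
\]
where $\hat\theta$ is taken on $K\gen s$. Then $\delta_c$ lies in the span of $\Irr(S\mid\theta)$, and
\begin{equation}\label{eq:norm}
 \|\delta_c^G\|^2=\|\delta_c\|^2=\frac{|c|}{|S:K|}.
\end{equation}

\begin{lemma}\label{lem:lines}
Suppose that $\theta$ and $\tilde\theta$ are $p'$-special and that $\NN(\theta)=\NN(\tilde\theta)$. Then there is a bijection $c\mapsto\tilde c$ from the $p$-classes of $S/K$ to those of $\tilde S/\tilde K$ such that $\delta_c^G$ and $\delta_{\tilde c}^{\tilde G}$ are proportional.
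\end{lemma}

\begin{proof}
Let $\iota$ be the characteristic function of the set of $g\in G$ for which $gN$ is a $p$-element. Let $\mathcal L_0$ be the $\OO[1/p]$-span of the functions $\iota\chi$ with $\chi\in\NN(\theta)$, and let $\mathcal L$ consist of the $\OO$-valued members of $\mathcal L_0$. These modules are the same for $G$ and $\tilde G$. By Gallagher's theorem, the functions $\delta_c^G$ form an orthogonal basis of $k\mathcal L$. Let $e_c$ be the projection onto $k\delta_c^G$. By Lemma~\ref{lem:projections} and symmetry, it suffices to prove that $e_c\mathcal L\subseteq\mathcal L$.

Write a member of $\mathcal L$ as $f^G$, with $f$ in the span of the functions $\delta_{c'}$. Let $\gamma$ be the characteristic function of the elements of $S/K$ whose $p$-part lies in $c$. Then
\[
 e_c(f^G)=(\gamma f)^G.
\]
By Brauer's characterization of characters, $\gamma$ is an $\OO[1/p]$-combination of characters of $S/K$. Hence $(\gamma f)^G\in\mathcal L_0$.

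It remains to show that $(\gamma f)^G$ has $p$-integral values, and it is enough to show this for $f$. Let $Q$ be a Hall $p'$-subgroup of $K$, and let $\varepsilon\in kQ$ be the central idempotent of the irreducible character $\theta_Q$. Its coefficients are $p$-integral. Let $J$ be a module affording some $\xi\in\Irr(S\mid\theta)$. The induced module is the direct sum of the translates $gJ$, and $\varepsilon$ is the identity on $J$. If $g\notin T$, then $\varepsilon$ annihilates $gJ$ because $V\le Q$. If $g\in T\setminus S$, then $\varepsilon$ annihilates $gJ$ because distinct conjugates of $\theta$ have distinct irreducible restrictions to $Q$. Thus $\xi(s)=\xi^G(s\varepsilon)$ for $s\in S$. By linearity,
\[
 f(s)=f^G(s\varepsilon),
\]
and this value is $p$-integral.
\end{proof}

A \emph{pair} is a couple $(\lambda,x)$ in which $x$ is a $p$-element of $G$ and $\lambda$ belongs to the fixed space $X^x$. The group $G$ acts on pairs, and we call its orbits \emph{classes of pairs}.

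\begin{proposition}\label{prop:pairs}
There is a bijection between the classes of pairs of $G$ and those of $\tilde G$, written $(\lambda,x)\sim(\tilde\lambda,\tilde x)$, with the following properties. Suppose that $(\lambda,x)\sim(\tilde\lambda,\tilde x)$.
\begin{enumerate}
\item[(a)] The orbits of $\lambda$ and $\tilde\lambda$ correspond and have the same size, and the classes of $x$ and $\tilde x$ correspond.
\item[(b)] There is a bijection $\alpha\mapsto\tilde\alpha$ from $X^x$ to $\tilde X^{\tilde x}$ such that
\[
 (\alpha,x)\sim(\tilde\alpha,\tilde x)
 \qquad\text{and}\qquad
 (\lambda-\alpha,x)\sim(\tilde\lambda-\tilde\alpha,\tilde x).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lines} with $N=V$ and $\theta=\lambda$. A $p$-class $c$ of $T/V$ amounts to a class $\omega$ of pairs $(\lambda,x)$. The function $F_\omega=\delta_c^G$ vanishes outside the conjugates of $Vx$, and
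\[
 F_\omega(vx)=\sum_{\alpha:\,(\alpha,x)\in\omega}\alpha(v)
 \qquad(v\in V).
\]
The lemma gives a bijection $\omega\mapsto\tilde\omega$ with $F_\omega=aF_{\tilde\omega}$ for scalars $a\ne0$. Comparing supports shows that the classes of $x$ and $\tilde x$ correspond. By \eqref{eq:norm},
\[
 \|F_\omega\|^2=\frac{F_\omega(x)}{|C_{G/V}(xV)|}.
\]
Hence $a=|a|^2$, so $F_\omega=F_{\tilde\omega}$. Since $F_\omega(1)$ is the orbit size when $x=1$, this proves (a).

The functions $F_\omega$ are linearly independent. If $(\lambda,x)\in\omega$, then the coefficient of $F_\omega$ in $F_{\omega'}F_{\omega''}$ is the number of $\alpha\in X^x$ with $(\alpha,x)\in\omega'$ and $(\lambda-\alpha,x)\in\omega''$. These numbers therefore agree for the two groups, which is (b).
\end{proof}

\subsection{Sylow subgroups of stabilizers}
Keep $\lambda$, $\tilde\lambda$ and $T=G_\lambda$ as above. Proposition~\ref{prop:pairs} identifies the $p$-classes of $T$ with those of $\tilde T$. Let $P$ be a Sylow $p$-subgroup of $T$, and put
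\[
 \mu(c)=\frac{|c\cap P|}{|P|}
\]
for each $p$-class $c$. Let $L$ be the ring of generalized characters of $P$ that take equal values on $T$-conjugate elements. We regard its members as functions on the $p$-classes of $T$, so that
\[
 [f,g]_P=\sum_c\mu(c)f(c)\overline{g(c)}.
\]
When $V=1$, the first assertion below is the solvable case of the theorem in \cite{Navarro1998}.

\begin{proposition}\label{prop:measure}
We have $\mu=\tilde\mu$ and $L=\tilde L$.
\end{proposition}

\begin{proof}
Let $V=N_0<\cdots<N_m=G$ be normal subgroups with chief factors $N_{i+1}/N_i$, and put $K_i=N_i\cap T$. Starting from $\theta_0=\lambda$, we choose $p'$-special characters $\theta_i\in\Irr(K_i)$, each lying over the preceding one, such that $S_i=T_{\theta_i}$ has $p'$-index in $T$. We make the same choices for $\tilde G$, arranging that $\NN(\theta_i)=\NN(\tilde\theta_i)$.

Suppose that $\theta_i$ and $\tilde\theta_i$ have been chosen. For $\theta\in\Irr(K_{i+1}\mid\theta_i)$,
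\begin{equation}\label{eq:weight}
 \sum_{\chi\in\NN(\theta)}\chi(1)^2=|G:T|^2\,|T:K_{i+1}|\,|T:T_\theta|\,\theta(1)^2.
\end{equation}
If $N_{i+1}/N_i$ is a $p'$-group, then all these $\theta$ are $p'$-special. The sum of their squared degrees is prime to $p$, so one of them is fixed by a Sylow $p$-subgroup of $S_i$. The admissible choices are therefore exactly those for which \eqref{eq:weight} has the least $p$-part.

If $N_{i+1}/N_i$ is a $p$-group, then $K_{i+1}\le S_i$, and we take $\theta_{i+1}=\hat\theta_i$. Every $\theta$ has the form $\hat\theta_i\beta$ with $\beta\in\Irr(K_{i+1}/K_i)$, and \eqref{eq:weight} is least exactly when $\beta$ is $S_i$-invariant. For such $\beta$, the set $\NN(\hat\theta_i\beta)$ is stable under the Galois automorphisms fixing all $p'$-roots of unity only when $\beta=1$, since $p$ is odd. In both cases the choice is described in terms of the table, so it can be made compatibly.

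Let $\mu_i(c)$ be the proportion of a Sylow $p$-subgroup of $S_i/K_i$ that lies in the $p$-class $c$. For $p$-classes $c$ of $S_{i+1}/K_{i+1}$ and $c'$ of $S_i/K_i$, put
\[
 a(c,c')=\frac{|[\delta_c^G,\delta_{c'}^G]|^2}{\|\delta_c^G\|^2\,\|\delta_{c'}^G\|^2}.
\]
We claim that
\begin{equation}\label{eq:recursion}
 \mu_i(c')=\sum_c\mu_{i+1}(c)\,\frac{a(c,c')}{\sum_{c''}a(c,c'')}.
\end{equation}
The numbers $a(c,c')$ are the same for both groups by Lemma~\ref{lem:lines}, and $S_m/K_m$ is trivial. Thus \eqref{eq:recursion} will give $\mu=\mu_0=\tilde\mu_0=\tilde\mu$.

If $N_{i+1}/N_i$ is a $p$-group, then $S_{i+1}=S_i$, and $\delta_c$ is the sum of the $\delta_{c'}$ over the classes $c'$ that map to $c$. By \eqref{eq:norm}, $a(c,c')$ is the proportion of the preimage of $c$ that lies in $c'$. Every Sylow $p$-subgroup of $S_i/K_i$ contains $K_{i+1}/K_i$, so \eqref{eq:recursion} follows.

Suppose now that $N_{i+1}/N_i$ is a $p'$-group. Put $R=S_i\cap S_{i+1}$ and $K^*=R\cap K_{i+1}$, and let $\theta^*\in\Irr(K^*\mid\theta_i)$ be the Clifford correspondent of $\theta_{i+1}$. By the Frattini argument, $S_{i+1}=RK_{i+1}$, so $R$ has $p'$-index in $T$. Each $c$ is a $p$-class of $R/K^*$, and it lifts to a unique $p$-class of $R/K_i$. That class lies in a $p$-class $c^\circ$ of $S_i/K_i$, and
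\[
 \mu_i(c')=\sum_{c^\circ=c'}\mu_{i+1}(c).
\]
It remains to show that $a(c,c')\ne0$ exactly when $c'=c^\circ$. Define $\delta_c^*$ on $R$ from the $p'$-special character $\theta^*$. By the Clifford correspondence, it induces a nonzero multiple of $\delta_c$. Hence $[\delta_c^G,\delta_{c'}^G]$ is a nonzero multiple of $[\delta_c^*,(\delta_{c'})_R]$, which is zero if $c'\ne c^\circ$. If $c'=c^\circ$, this inner product is a sum of equal contributions from the conjugates of one coset $K_is$. On $K_i\gen s$ we have $\hat\theta^*=\hat\theta_i\beta$, where $\beta$ is a character of $p'$-degree of the $p$-group $K_i\gen s/K_i$. The contribution is $|K_i|\beta(s)/|R|$, which is nonzero. This proves \eqref{eq:recursion}.

Finally, let $L_0\subseteq L$ be the $\Z$-span of the restrictions to $P$ of the characters $\xi\in\Irr(T\mid\lambda)$. The values $\xi(c)$ are the inner-product coefficients of $\xi^G$ along the functions $F_\omega$, so $L_0=\tilde L_0$. For $f\in L$, the function $g\mapsto f(g_p)$ is a generalized character of $T/V$ by Brauer's characterization. Hence $\theta_mL\subseteq L_0$. Since $\theta_m^{|P|}\equiv\theta_m(1)^{|P|}\pmod{pL}$, multiplication by $\theta_m$ is invertible on $L/pL$. Thus $L_0$ has $p'$-index in $L$. It follows that $L$ consists exactly of the $\OO$-valued functions in $\Z_{(p)}L_0$, and so $L=\tilde L$.
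\end{proof}

The power map can now be read off in a quotient with abelian Sylow subgroups. For $C\lhd T$, let $L_C$ consist of the members of $L$ that are inflated from $P/(P\cap C)$.

\begin{proposition}\label{prop:abelian}
Let $C\lhd T$ and $\tilde C\lhd\tilde T$ contain the same $p$-classes, and suppose that $T/C$ has abelian Sylow $p$-subgroups. If $f\in L_C$ and $(\lambda,x)\sim(\tilde\lambda,\tilde x)$, then
\[
 f(x^p)=f(\tilde x^p).
\]
\end{proposition}

\begin{proof}
By the Frattini argument, elements of $P$ that are conjugate modulo $C$ are conjugate modulo $P\cap C$ under $N_T(P\cap C)$. Averaging over cosets of $P\cap C$ therefore maps $L$ to itself. Thus $L_C$ is an orthogonal direct summand of $L$, and it is the ring of generalized characters of $B=PC/C$ that are stable under $T/C$-conjugacy. The same holds for $L_{\tilde C}$ and $\tilde B=\tilde P\tilde C/\tilde C$. The regular characters of $B$ and $\tilde B$ are the same function $\rho$, because $\mu=\tilde\mu$.

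Since $B$ is abelian, $L_C$ has an orthogonal basis $\sigma_1,\ldots,\sigma_t$ consisting of the sums over the $N_{T/C}(B)$-orbits on $\Irr(B)$. We have
\[
 \sum_j\sigma_j=\rho,\qquad
 k_j:=\sigma_j(1)=\|\sigma_j\|^2\not\equiv0\pmod p.
\]
Each $\Z\sigma_j$ is an orthogonal direct summand of $L$, and $[\sigma_j,\rho]\ne0$. Lemma~\ref{lem:projections} therefore gives $\sigma_j\in L_{\tilde C}$.

We show that $\tilde B$ is abelian. Let $H$ be the quotient of $\tilde T/\tilde C$ by its largest normal $p'$-subgroup. We regard $\tilde B$ as a Sylow subgroup of $H$, and put $O=O_p(H)$. The lattice $L_{\tilde C}$ is the orthogonal direct sum of its components over the $H$-orbits $\Theta$ on $\Irr(O)$. By Lemma~\ref{lem:projections}, each $\sigma_j$ lies in one component. Since $\rho$ has a nonzero part in each component, every $\Theta$ lies under some $\sigma_j$.

As $p\nmid k_j$, some $\vartheta\in\Theta$ is linear and extends to $\tilde B$. It then extends to $H_\vartheta$ by \cite[Theorem~6.26]{Isaacs1976}. Induce such an extension to $H$, and let $\eta\in L_{\tilde C}$ be the restriction of the result to $\tilde B$. Then $\eta$ is multiplicity-free, because $\eta_O$ is. The projection of $\eta$ onto $L_C$ is $\sum_jm_j\sigma_j$ with $m_j\in\Z$, so
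\[
 \eta(1)=[\eta,\rho]=\sum_jm_jk_j\le\sum_jm_j^2k_j\le\|\eta\|^2.
\]
Hence all constituents of $\eta$ are linear, and $\tilde B$ fixes every member of $\Theta$. Thus $O$ is abelian and is centralized by $\tilde B$. Since $C_H(O)\le O$, we obtain $\tilde B=O$.

By Lemma~\ref{lem:projections}, the $\sigma_j$ are now also the orbit sums for $\tilde B$. Taking $p$th powers maps the $j$th orbit on $\Irr(B)$ onto some $i$th orbit. Hence
\[
 \sigma_j(x^p)=\frac{k_j}{k_i}\,\sigma_i(x)
 \qquad\text{and}\qquad
 \sigma_j^p\equiv\frac{k_j}{k_i}\,\sigma_i\pmod{pL_C}.
\]
The congruence determines $i$, because $k_j/k_i$ is prime to $p$. The same formulas hold for $\tilde B$, and the result follows.
\end{proof}

\section{Primitive linear groups}
In this section $p\ge5$, and $\Gamma$ is a solvable group acting faithfully and irreducibly on a finite vector space $W$ over $\F_q$, where $q\ne p$ is prime. We assume that every normal subgroup acts homogeneously, as is the case when $\Gamma$ is primitive. For $x\in\Gamma$, put
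\[
 d(x)=\frac{\dim_{\F_q}W^x}{\dim_{\F_q}W}.
\]

\subsection{Structure}
By \cite[Corollary~1.10]{ManzWolf} and \cite[Theorem~2.2]{Yang}, the group $\Gamma$ has normal subgroups $U\le F\le\Gamma_0$ with the following properties.
\begin{itemize}
\item The group $U$ is cyclic and spans a field $\F\subseteq\operatorname{End}(W)$. We have $\Gamma_0=C_\Gamma(U)$, and $\Gamma/\Gamma_0$ embeds in $\operatorname{Aut}(\F)$.
\item The group $F$ is a central product of $U$ and extraspecial $r$-groups $E_r$, for certain primes $r$ dividing $|U|$. For odd $r$, the group $E_r$ has exponent $r$ and is normal in $\Gamma$. We put $E_r=1$ for the remaining primes.
\item Commutation makes $M=F/U=\bigoplus_rM_r$ a sum of nondegenerate symplectic spaces. The group $\Gamma$ acts completely reducibly on $M$ by similitudes, and $\Gamma_0$ acts symplectically with kernel $F$.
\end{itemize}
Write $|M_r|=e_r^2$ and $e=\prod_re_r$, and let $M_{p'}=\bigoplus_{r\ne p}M_r$. Dimensions of subspaces of $W$ are taken over $\F$. Let $D=\dim W$, and let $\varphi$ be the Brauer character of the $\F\Gamma_0$-module $W$. The $\F$-span of $F$ is a matrix algebra of degree $e$, so
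\[
 W=Y_F\otimes_\F Z,\qquad \dim Y_F=e,
\]
with $F$ acting on the first factor. Every $g\in\Gamma$ has the form $g_1\otimes g_2$, with $g_1$ and $g_2$ semilinear.

The P\'alfy--Wolf bound \cite[Theorem~3.5]{ManzWolf} gives $|\Gamma_0:F|\le|M|^{9/4}$, and hence
\begin{equation}\label{eq:order}
 |\Gamma|\le|\F|^2e^{13/2}.
\end{equation}
We also use Theorem~B of Hall and Higman \cite{HallHigman}: an element of $\Gamma$ that acts on $M_p$ with order $p^j>1$ has minimal polynomial of degree at least $p^{j-1}(p-1)$ there. The next lemma collects standard facts; compare \cite{Isaacs1973}.

\begin{lemma}\label{lem:standard}
Let $B$ be a $p$-subgroup of $\Gamma$.
\begin{enumerate}
\item[(a)] If $B_0$ has index $p$ in $B$ and contains $B\cap\Gamma_0$, then $|W^{B_0}|=|W^B|^p$.
\item[(b)] Suppose that $u\in B\cap\Gamma_0$ does not centralize $E_p$. Then $|\varphi(u)|\le D\,|[M_p,u]|^{-1/2}$, and $\varphi(u)=0$ if $[M_p,u]=0$. In particular, $(p-1)|\varphi(u)|\le0.36\,D$.
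\item[(c)] Suppose that $B\le\Gamma_0$, and let $M_0\le M_{p'}$ be nondegenerate and $B$-invariant, of order $e_0^2>1$. Then $W=Y\otimes W'$ as $\F B$-modules, where $\dim Y=e_0$ and $C_B(M_0)$ acts trivially on $Y$. The Brauer character $\eta$ of $Y$ is integer-valued, and $\eta(u)^2=|C_{M_0}(u)|$.
\item[(d)] In \textup{(c)}, let $1\ne u\in B$, and suppose that no nonidentity power of $u$ fixes a nonzero element of $M_0$. Then $e_0=m\,o(u)+\epsilon$ with $m\ge1$ and $\epsilon=\pm1$, and $\eta_{\gen u}=m\cdot\mathrm{reg}+\epsilon\cdot1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Galois descent for the action of $B/B_0$ on $W^{B_0}$.

For (b), write $u=u_1\otimes u_2$. Conjugation by $u_1$ permutes, up to scalars, a basis of $\operatorname{End}(Y_F)$ indexed by $M$. Hence $|\varphi(u)|^2\le|C_M(u)|(\dim Z)^2$. If $[M_p,u]=0$, then $u$ is conjugate under $E_p$ to a different scalar multiple of itself, so $\varphi(u)=0$. Otherwise $\dim[M_p,u]\ge p-2$ by the Hall--Higman theorem, and $(p-1)p^{-(p-2)/2}<0.36$.

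For (c), let $F_0$ be the preimage of $M_0$ in $O_{p'}(F)$, and let $Y$ be the irreducible $\F F_0$-constituent of $W$. As $p\nmid e_0$, there is a unique compatible action of $B$ on $Y$ with determinant $1$. Take $W'=\operatorname{Hom}_{F_0}(Y,W)$. Uniqueness makes $\eta$ rational on $B$, and $\operatorname{End}(Y)$ is the permutation module of $B$ on $M_0$. In (d), the values of $\eta$ on nonidentity powers of $u$ are $\pm1$ and are congruent to $e_0$ modulo $p$, so they are all equal.
\end{proof}

\subsection{Elements of order \texorpdfstring{$p$}{p}}

\begin{lemma}\label{lem:orderp}
Let $x\in\Gamma$ have order $p$. Then $d(x)\le2/p$. If $\Gamma$ is primitive and $d(x)\ne0$, then $d(x)>2/p^2$.
\end{lemma}

\begin{proof}
If $x\notin\Gamma_0$, then $d(x)=1/p$ by Lemma~\ref{lem:standard}(a). If $x\in\Gamma_0$ does not centralize $E_p$, then $|d(x)-1/p|\le0.36/p$ by Lemma~\ref{lem:standard}(b). So assume that $x\in\Gamma_0$ centralizes $E_p$. If $x$ also centralizes $M_{p'}$, then $x\in U$ and $d(x)=0$. Otherwise apply Lemma~\ref{lem:standard}(c) and (d) to $M_0=[M_{p'},x]$. We obtain
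\[
 D=(mp+\epsilon)\dim W',\qquad
 \dim W^x=m\dim W'+\epsilon\dim(W')^x.
\]
This gives $d(x)\le2/p$ in all cases. It also gives $d(x)\ge1/(2p-1)>2/p^2$, unless $e_0=p-1$.

Suppose that $e_0=p-1$ and that $\Gamma$ is primitive. Since $x$ centralizes the preimage of $M_0^\perp$ in $F$, we can write $x=x_1\otimes x_2$ on $Y_F\otimes Z$, where $x_2^p=1$ and the eigenvalues of $x_1$ are the nontrivial $p$th roots of unity with equal multiplicities. Thus
\[
 d(x)=\frac1{p-1}\Bigl(1-\frac{\dim Z^{x_2}}{\dim Z}\Bigr).
\]
Let $\Gamma_2$ be the group of all second factors $g_2$ of elements $g\in\Gamma$. It contains $\F^\times$, and it is solvable and irreducible on $Z$. The homogeneous components of a normal subgroup $H$ of $\Gamma_2$ are $\F$-subspaces. This is clear if $H$ is $\F$-linear. Otherwise $H$ contains $[\F^\times,H]$, which has more than $|\F|^{1/2}$ elements and therefore spans $\F$. Tensoring the components with $Y_F$ gives a system of imprimitivity for $\Gamma$, so there is only one component.

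The upper bound already proved therefore applies to $\Gamma_2$. If $d(x)\ne0$, then $x_2\ne1$, and
\[
 d(x)\ge\frac{1-2/p}{p-1}>\frac2{p^2}.\qedhere
\]
\end{proof}

\subsection{Elements of larger order}
The next proof uses the counting method familiar from the theory of regular orbits \cite{ManzWolf,Yang}, applied inside a fixed space.

\begin{proposition}\label{prop:vector}
Let $x\in\Gamma_0$ have order $p^n$ with $n\ge2$, and suppose that $W^x\ne0$. Then there is a nonzero $v\in W^x$ whose stabilizer $\Gamma_v$ has abelian Sylow $p$-subgroups.
\end{proposition}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Gamma$. Suppose first that $P$ acts trivially on $M_p$ and as an abelian group on $M_{p'}$. Then $P'\le O_p(F)$, and $P$ induces inner automorphisms on $E_p$. Hence $P=E_pC_P(E_p)$ and $P'\le U$. The stabilizer of a nonzero vector meets $U$ trivially, so any nonzero $v\in W^x$ will do.

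For a prime $r\ne p$, let $t_r$ be the order of $r$ in $(\Z/p)^\times/\{\pm1\}$. Then $r^{t_r}\ge p-1$. The Sylow $p$-subgroups of $\Sp_{2a}(r)$, and so those of its group of similitudes, are abelian if $a<pt_r$ \cite{Weir}. Together with the Hall--Higman theorem, this allows us to assume that
\begin{equation}\label{eq:large}
 e_p\ge p^{(p-1)/2},
 \qquad\text{or}\qquad
 e_r\ge r^{pt_r}\ \text{ for some }r\ne p.
\end{equation}
In particular $|\F|\ge3$. We now find $v$ such that $\gen x$ is a Sylow subgroup of $\Gamma_v$.

Let $\BB$ be the set of subgroups $B$ that contain $\gen x$ with index $p$ and satisfy $W^B\ne0$. Define $\kappa(B)$ by $|W^x:W^B|=|\F|^{\kappa(B)}$. It suffices to prove that
\begin{equation}\label{eq:goal}
 |\BB|<|\F|^{\kappa(B)}\qquad\text{for every }B\in\BB,
\end{equation}
for then the subgroups $W^B$ do not cover $W^x$. Put
\[
 z=x^{p^{n-1}},\qquad h=e/p^n.
\]
Each $B\in\BB$ is cyclic or has the form $\gen x\rtimes\gen y$ with $y$ of order $p$. In the second case, the elements of order dividing $p$ form the group $\gen{y,z}$ of order $p^2$. In both cases $z\in\gen u$ whenever $u\in B$ has order at least $p^2$. If $B\nleq\Gamma_0$, then Lemma~\ref{lem:standard}(a) gives
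\begin{equation}\label{eq:semilinear}
 \kappa(B)=(1-1/p)\dim W^x.
\end{equation}

\medskip
\noindent\emph{Case 1: $M_1=[M_{p'},z]$ is nonzero.}
Fix $B\in\BB$. Let $M_0$ be a minimal nonzero nondegenerate $(B\cap\Gamma_0)$-invariant subgroup of $M_1$, and use the notation of Lemma~\ref{lem:standard}(c). Then $e_0=mp^n\pm1$ is a prime power. Since $p^n\pm1$ is not a power of $2$ for $p\ge5$ and $n\ge2$, we have $m\ge2$. We claim that
\begin{equation}\label{eq:kappa}
 \kappa(B)\ge0.3\,m\dim W'=0.3\,mD/e_0.
\end{equation}

If $B\nleq\Gamma_0$, this follows from \eqref{eq:semilinear} and $\dim W^x\ge(m-1)\dim W'$. So let $B\le\Gamma_0$. If $B$ is not faithful on $M_0$, then $B=\gen x\times\gen y$ with $y$ trivial on $Y$. The module $Y$ contains $m-1$ copies of the regular module of $B/\gen y$, so Lemma~\ref{lem:orderp} gives
\[
 \kappa(B)\ge(m-1)(1-d(y))\dim W'\ge0.3\,m\dim W'.
\]

Suppose that $B$ is faithful on $M_0$. It is enough to show that $\eta-\frac m{2p}\,\mathrm{reg}_B$ is a nonnegative combination of irreducible characters, since this gives $\kappa(B)\ge(p-1)\frac m{2p}\dim W'$. If $B$ is abelian, then it is cyclic by the minimality of $M_0$. Lemma~\ref{lem:standard}(d) then gives $\eta=\frac mp\,\mathrm{reg}_B\pm1$, with $m/p\ge2$ as before, and this suffices.

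If $B$ is nonabelian, then $M_0$ is the direct sum of the $p$ conjugate subgroups $C_{M_0}(yz^i)$. Write $s^2$ for their order, so that $e_0=s^p$. The action of $x^p$ on $C_{M_0}(y)$ shows that $s\ge p^{n-1}-1$. We have $|\eta(u)|=s$ for $u\in\gen{y,z}\setminus\gen z$, and $|\eta(u)|=1$ for all other $u\ne1$. Hence
\[
 \sum_{u\ne1}|\eta(u)|\le p^2s+p^{n+1}\le p^2(2s+1)\le e_0/4.
\]
Each $\chi\in\Irr(B)$ thus occurs in $\eta$ at least $3e_0\chi(1)/(4|B|)\ge m\chi(1)/(2p)$ times. This proves \eqref{eq:kappa}.

Now decompose $M_1$ into orthogonally indecomposable $\gen x$-modules. A summand in characteristic $r$ is irreducible or is the sum of two nonisomorphic dual irreducible modules. Its order is $r^{2a}$, where
\[
 a=t_rp^j
\]
is the order of $r$ in $(\Z/p^n)^\times/\{\pm1\}$. The centralizer of $x$ in its symplectic group has order $r^a\pm1$. As above, $r^a\ge2p^n-1$. If $j\ge1$, then $r^{a/p}\equiv\pm1\pmod{p^{n-1}}$, and so $r^a\ge(p^{n-1}-1)^p$.

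Suppose that there are at least two summands. Then $e\ge(2p^n-1)^2$, so $e\le h^2$. Under the first alternative in \eqref{eq:large}, we have $e\ge25(2p^n-1)^2$. Under the second, we have $e\ge(2p^n-1)^p$ if both summands lie in $M_r$ and have $j=0$, and $e\ge(p-1)^p(2p^n-1)$ otherwise. In every case $h\ge1024$. By \eqref{eq:kappa}, $\kappa(B)\ge0.29h$. Now \eqref{eq:goal} follows from \eqref{eq:order} and
\[
 3^{0.29h-2}>h^{13}\qquad(h\ge1024).
\]

Suppose instead that there is one summand. Then $M_0=M_1$ for every $B$. Put $e'=e/e_0$, so that $\kappa(B)\ge0.3\,me'$. If $B=\gen{x,y}$, then $y$ induces automorphisms of order dividing $p$ on $\F$ and on $\gen x$. Hence
\[
 |\BB|\le p^2\,|C_{\Gamma_0}(x):\gen x|.
\]
We have $|C_F(x)|\le|U|(e')^2$, and the centralizer of $x$ in $\Sp(M_1)$ has order $mp^n$. Also $|\Sp(M_1^\perp)|\le(e')^{2\log_2e'+1}$. It therefore suffices to prove that
\begin{equation}\label{eq:numerical}
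 |\F|^{0.3me'-1}>p^2m\,(e')^{2\log_2e'+3}.
\end{equation}
One of the following holds:
\begin{enumerate}
\item[(i)] $m\ge\max(41,p^2)$;
\item[(ii)] $e'\ge\max(256,p^2)$;
\item[(iii)] $p=5$, $e'\ge25$, and $|\F|\ge36$.
\end{enumerate}
Indeed, (i) holds if $j\ge1$. Let $j=0$. The second alternative in \eqref{eq:large} gives $e'\ge(p-1)^{p-1}$, and hence (ii). The first gives (ii) if $p\ge7$. If $p=5$, the characteristic $r$ of $M_1$ satisfies $r^2\ge r^{t_r}\ge49$, and $5r$ divides $|\F|-1$, so the first alternative gives (iii).

In the three cases, bound $p^2$ in \eqref{eq:numerical} by $m$, by $e'$, and by $25$, respectively. At the least permitted values of $m$, $e'$ and $|\F|$, the required inequalities follow from
\[
 3^{11.3}>41^2,\qquad
 3^{152.6}>2\cdot256^{20},\qquad
 36^{14}>50\cdot25^{12.3}.
\]
In each range, the logarithm of the left side grows faster than that of the right side in both $m$ and $e'$. This completes Case~1.

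\medskip
\noindent\emph{Case 2: $z$ centralizes $M_{p'}$.}
Since $z\notin U$, it does not centralize $E_p$. Let $u\in\Gamma_0$ have order $p^j\ge p^2$, with $z\in\gen u$. We claim that
\begin{equation}\label{eq:jordan}
 \dim[M_p,u]\ge2(p^{j-1}-1)
 \qquad\text{and}\qquad
 \dim M_p\ge2p^{j-1}.
\end{equation}
If $z$ acts nontrivially on $M_p$, this follows from the Hall--Higman theorem. Otherwise $u$ induces on $E_p$ an automorphism $(b,g)\in M_p\rtimes\Sp(M_p)$ of order $p^j$, with $g^{p^{j-1}}=1$. Its $p^{j-1}$th power is $((g-1)^{p^{j-1}-1}b,1)$, so $g$ has a Jordan block of size $p^{j-1}$. Unipotent blocks of odd size occur in pairs in a symplectic group, and \eqref{eq:jordan} follows.

By Lemma~\ref{lem:standard}(b), we have $|\varphi(u)|\le p^{1-p^{j-1}}D$. For a generator $u$ of $\gen z$, either $\varphi(u)=0$, or the Hall--Higman theorem applied to $x$ gives $\dim[M_p,u]\ge p(p-2)$.

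Let $B\in\BB$ with $B\le\Gamma_0$. Then
\[
 p^{n+1}\kappa(B)=(p-1)\sum_{u\in\gen x}\varphi(u)-\sum_{u\in B\setminus\gen x}\varphi(u).
\]
The identity contributes $(p-1)D$. In absolute value, the generators of $\gen z$ contribute at most $0.01D$, and the elements of order at least $p^2$ contribute at most
\[
 \sum_{j\ge2}2p^{j+1}p^{1-p^{j-1}}D\le0.41D.
\]
The group $B$ has at most $p$ further subgroups of order $p$, and at most one of them centralizes $E_p$. The sum of $\varphi$ over the generators of that subgroup is at most $D$, by Lemma~\ref{lem:orderp}. For each of the others it is at most $0.36D$. Therefore
\[
 p^{n+1}\kappa(B)\ge\bigl(p-1-0.42-1-0.36(p-1)\bigr)D\ge pD/5,
\]
and $\kappa(B)\ge h/5$. The same estimates give $p^n\dim W^x\ge0.58D$. By \eqref{eq:semilinear}, the bound $\kappa(B)\ge h/5$ thus holds also when $B\nleq\Gamma_0$.

Taking $u=x$ in \eqref{eq:jordan} gives $e\ge p^{p^{n-1}}$. Hence $h\ge e^{3/5}$ and $e^{13/2}\le h^{11}$. Moreover, $p$ divides $|\F|-1$. For $p=5$ we have $h\ge125$ and $|\F|\ge11$, and for $p\ge7$ we have $h\ge3000$ and $|\F|\ge8$. In both cases
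\[
 |\F|^{h/5-2}>h^{11},
\]
and \eqref{eq:goal} follows from \eqref{eq:order}.
\end{proof}

\section{Sylow normalizers and coprime actions}
We return to the notation of Section~2, now with $p\ge5$ and with $V$ minimal normal in $G$. Thus $X$ and $\tilde X$ are irreducible modules over $\F_q$.

\subsection{Systems of imprimitivity}
By a \emph{system} we mean a decomposition $X=W_1\oplus\cdots\oplus W_l$ into nonzero subspaces permuted by $G$. We allow $l=1$. The \emph{weight} $\wt(\lambda)$ of $\lambda\in X$ is the number of its nonzero components.

\begin{lemma}\label{lem:blocks}
Let $\mathcal W=W_1\cup\cdots\cup W_l$ be the union of the summands of a system for $X$, and let $\tilde{\mathcal W}$ be the corresponding union of orbits in $\tilde X$. Then $\tilde{\mathcal W}$ is the union of the summands of a system with $l$ summands. Vectors in corresponding orbits have the same weight.
\end{lemma}

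\begin{proof}
Put $w=|W_1|$. Scalars permute the orbits through Galois conjugation of the orbit sums, so $\tilde{\mathcal W}$ is closed under scalar multiplication. Proposition~\ref{prop:pairs}, with $x=1$, transfers three further properties from $\mathcal W$. The set $\tilde{\mathcal W}$ generates $\tilde X$. For $0\ne a\in\tilde{\mathcal W}$, the set
\[
 W(a)=\{b\in\tilde{\mathcal W}\mid a-b\in\tilde{\mathcal W}\}
\]
has $w$ elements. Finally, a vector outside $\tilde{\mathcal W}$ has at most two expressions as an ordered sum of two members of $\tilde{\mathcal W}$.

Let $b,c\in W(a)$, and suppose that $b-c\notin\tilde{\mathcal W}$. Then $c\ne0$ and $b\ne-c$, so the only expressions for $b-c$ are $b+(-c)$ and $(-c)+b$. From $b-c=(b-a)+(a-c)$ we obtain $a=b+c$. Then $b-c=a+(-2c)$, which forces $b=-2c$. Thus $b-c=-3c\in\tilde{\mathcal W}$, a contradiction.

It follows that $W(a)\subseteq W(b)$, and hence $W(a)=W(b)$, for every nonzero $b\in W(a)$. So $W(a)$ contains $b-c$ and $-b$ whenever it contains $c$ and $b\ne0$, and it is therefore a subspace. There are $l$ distinct subspaces $W(a)$, and they generate $\tilde X$, which has order $w^l$. Their sum is therefore direct.

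The weight of a vector is the least number of members of $\mathcal W$ with that sum. It is preserved by Proposition~\ref{prop:pairs}(b).
\end{proof}

Fix a system for $X$ with as many summands as possible, and the corresponding system for $\tilde X$. By Lemma~\ref{lem:blocks} and symmetry, the latter also has as many summands as possible. In both groups, the stabilizer of a summand therefore acts primitively on it.

\begin{proposition}\label{prop:local}
Let $(\lambda,x)\sim(\tilde\lambda,\tilde x)$, where $\lambda$ and $\tilde\lambda$ are nonzero vectors in summands $W$ and $\tilde W$. Then
\[
 |W^x|=|\tilde W^{\tilde x}|
 \qquad\text{and}\qquad
 |W^{x^p}|=|\tilde W^{\tilde x^p}|.
\]
\end{proposition}

\begin{proof}
A vector $\alpha$ lies in $W$ exactly when $\alpha$ and $\lambda-\alpha$ both lie in $\mathcal W$. The bijection of Proposition~\ref{prop:pairs}(b) therefore maps $W^x$ onto $\tilde W^{\tilde x}$. This proves the first equality.

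Let $\Gamma=N_G(W)/C_G(W)$, define $\tilde\Gamma$ similarly, and use the notation of Section~3 for the images of $x$ and $\tilde x$. Suppose that $x$ has order at least $p^2$ in $\Gamma$ and lies in $\Gamma_0$. By Proposition~\ref{prop:vector}, there is a nonzero $v\in W^x$ such that $G_v/C_G(W)$ has abelian Sylow $p$-subgroups. Choose $\tilde v\in\tilde W^{\tilde x}$ with $(v,x)\sim(\tilde v,\tilde x)$. By the first equality, the permutation characters of $G_v$ on $W$ and of $\tilde G_{\tilde v}$ on $\tilde W$ give the same function $f$ on $p$-classes. In particular, $C_G(W)$ and $C_{\tilde G}(\tilde W)$ contain the same $p$-classes of these stabilizers. Proposition~\ref{prop:abelian} now gives
\[
 |W^{x^p}|=f(x^p)=f(\tilde x^p)=|\tilde W^{\tilde x^p}|.
\]
The same argument applies with the two groups interchanged.

We may thus assume that each of $x$ and $\tilde x$ either has order dividing $p$ in its linear group, or has order at least $p^2$ and is not linear over the associated field. If both are of the first kind, then $d(x^p)=d(\tilde x^p)=1$. If both are of the second kind, then Lemma~\ref{lem:standard}(a) gives
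\[
 d(x^p)=p\,d(x)=p\,d(\tilde x)=d(\tilde x^p).
\]
Finally, if $x$ were of the second kind and $\tilde x$ of the first, then Lemma~\ref{lem:orderp} would give
\[
 d(x)=d(x^p)/p\le2/p^2<d(\tilde x),
\]
contrary to the first equality.
\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{prop:fixed}
Let $P$ and $\tilde P$ be Sylow $p$-subgroups of $G$ and $\tilde G$. Then
\[
 |C_V(P)|=|C_{\tilde V}(\tilde P)|.
\]
\end{proposition}

\begin{proof}
Since the action is coprime, $|C_V(P)|=|X^P|$. Choose $\lambda\in X^P$ of largest weight. Then $\lambda$ has largest weight among the vectors in orbits of $p'$-size. A corresponding vector $\tilde\lambda$ has the same property, and we may assume that $\tilde P$ fixes it.

Let $X_\lambda$ be the sum of the summands in which $\lambda$ has a nonzero component. It is $P$-invariant, and so is the sum of the remaining summands. If the latter contained a nonzero $P$-fixed vector, then adding that vector to $\lambda$ would increase the weight. Hence
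\[
 X^P=(X_\lambda)^P.
\]

For a pair $(\alpha,x)$ with $\alpha$ a nonzero vector in a summand $W$, put
\[
 \psi(\alpha,x)=\frac{p\dim_{\F_q}W^x-\dim_{\F_q}W^{x^p}}{p-1}.
\]
This is the average of the Brauer character of the $\F_q\gen x$-module $W$ over the generators of $\gen x$. Indeed, an eigenvalue contributes $1$, $-1/(p-1)$ or $0$ to that average, according as its order is $1$, $p$ or larger.

For $x\in P$, the summands of $X_\lambda$ stabilized by $x$ correspond to the nonzero components of $\lambda$ fixed by $x$. These components form the set
\[
 I(x)=\{\alpha\in X^x\mid\wt(\alpha)=1,\ \wt(\lambda-\alpha)=\wt(\lambda)-1\}.
\]
Averaging the Brauer character of $X_\lambda$ over $P$, we obtain
\[
 \dim_{\F_q}X^P=\sum_c\mu(c)\sum_{\alpha\in I(x_c)}\psi(\alpha,x_c),
\]
where $c$ runs over the $p$-classes of $G_\lambda$ and $x_c\in c\cap P$. The weights $\mu(c)$ agree for the two groups by Proposition~\ref{prop:measure}. The inner sums agree by Proposition~\ref{prop:pairs}(b), Lemma~\ref{lem:blocks} and Proposition~\ref{prop:local}. Thus $|X^P|=|\tilde X^{\tilde P}|$.
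\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finite solvable group, and let $p\ge5$ be a prime. If a finite group $\tilde G$ has the same character table as $G$, then
\[
 \nu_p(G)=\nu_p(\tilde G).
\]
\end{theorem}

\begin{proof}
The table determines the orders of the chief factors, so $\tilde G$ is solvable. We argue by induction on $|G|$. Let $V$ be a minimal normal subgroup of $G$. The groups $G/V$ and $\tilde G/\tilde V$ have the same table, so $\nu_p(G/V)=\nu_p(\tilde G/\tilde V)$. If $V$ is a $p$-group, then $\nu_p(G)=\nu_p(G/V)$. Otherwise
\[
 \nu_p(G)=\nu_p(G/V)\,|V:C_V(P)|,
\]
and Proposition~\ref{prop:fixed} applies.
\end{proof}

\begin{corollary}\label{cor:coprime}
Let $p\ge5$, and let a $p$-group $A$ act coprimely on a finite solvable group $H$. Then the character table of $H\rtimes A$ determines $|C_H(A)|$. If $C_H(A)$ is nilpotent, this gives the order of the Carter subgroups of $H\rtimes A$.
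\end{corollary}

\begin{proof}
The subgroup $A$ is a Sylow $p$-subgroup of $H\rtimes A$, with normalizer $C_H(A)\times A$. This normalizer is self-normalizing, so it is a Carter subgroup whenever it is nilpotent.
\end{proof}

The last consequence was observed in \cite{Moreto} to follow from a positive answer to Navarro's question.

\begin{corollary}\label{cor:containing}
Let $G$ be solvable, let $p\ge5$, and let $x\in G$ be a $p$-element. Then the character table of $G$ determines the number of Sylow $p$-subgroups that contain $x$.
\end{corollary}

\begin{proof}
This number is $\nu_p(G)\,|x^G\cap P|/|x^G|$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:measure} with $V=1$.
\end{proof}

Section~2 and Lemma~\ref{lem:blocks} hold for every odd prime. An extension of Theorem~\ref{thm:main} to $p=3$ would therefore follow from Proposition~\ref{prop:local} at that prime, for which the estimates of Section~3 are not sufficient.

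\end{document}
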